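\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Singular components of Springer fibers and Betti numbers]{Singular components of Springer fibers and their Betti numbers in the three-column and almost rectangular cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a nilpotent endomorphism of a complex vector space, and let $\K$ be an irreducible component of its Springer fiber, of dimension $d$. Fresse and Melnikov conjectured that $\K$ is smooth exactly when its Poincar\'e polynomial is palindromic, and proved this for $u^2=0$. We prove the conjecture for $u^3=0$, and for every $u$ whose Jordan blocks differ in size by at most one. In both cases two Betti numbers suffice: $b_2(\K)\leq b_{2d-2}(\K)$, with equality if and only if $\K$ is smooth. In particular, $\Q$-factorial components are smooth in these cases. For arbitrary $u$, we prove the conjecture for the components without odd cohomology.
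\end{abstract}

\maketitle

\section{Introduction}

\subsection{Springer fibers and the palindromicity conjecture}\label{intro}
Let $u$ be a nilpotent endomorphism of a finite dimensional complex vector space $V$, with Jordan blocks of sizes $\lambda_1\geq\dots\geq\lambda_r\geq1$. Let $\F$ be the variety of complete flags of $V$. The $u$-stable flags form the \emph{Springer fiber} $\F_u\subset\F$. By \cite{Sp}, all its irreducible components have dimension
\[d=\sum_{a<b}\lambda_b.\]

The Jordan forms for which every component is smooth are determined in \cite{FM2}, and they are few. Singular components have mostly been studied in the two-column case $u^2=0$. There one has smoothness criteria \cite{Fr,FM1}, normality \cite{PS}, and descriptions of the smooth components \cite{FMS,Cu} and of the singular loci \cite{MM}. Fresse and Melnikov \cite{FM1} proposed the following statement for all Jordan forms, by analogy with the Carrell--Peterson theorem on Schubert varieties \cite{Ca}.

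\begin{con}\label{conj}
A component of $\F_u$ is smooth if and only if its Poincar\'e polynomial is palindromic.
\end{con}

They proved it for $u^2=0$ \cite[Theorem 1.3]{FM1}. They also checked the singular component for $\lambda=(3,2,2)$, and deduced that a Springer fiber with a singular component has at least one non-palindromic component. Their two-column proof rests on the finiteness of the number of orbits of the centralizer $Z(u)$, which gives a cell decomposition of every component. This finiteness already fails for $u^3=0$.

\subsection{A criterion involving two Betti numbers}
We call $u$ \emph{almost rectangular} if $\lambda_1-\lambda_r\leq1$. Each of the two hypotheses of our main theorem includes the two-column case.

\begin{thm}\label{main}
Suppose that $u^3=0$, or that $u$ is almost rectangular. Let $\K$ be a component of $\F_u$. Then $b_2(\K)\leq b_{2d-2}(\K)$, and the following conditions are equivalent:
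\begin{itemize}
\item[\rm(a)] $\K$ is smooth;
\item[\rm(b)] the Poincar\'e polynomial of $\K$ is palindromic;
\item[\rm(c)] $b_2(\K)=b_{2d-2}(\K)$;
\item[\rm(d)] $\K$ is normal and $\Q$-factorial.
\end{itemize}
\end{thm}

For $u^2=0$, the equivalence of (a) and (c) is implicit in the orbit count of \cite{FM1}. The singular component for $\lambda=(3,2,2)$, computed in \cite[\S6.2]{FM1}, has $b_2=6$ and $b_{10}=8$. Criterion (d) has no analogue for Schubert varieties in type $A$, which can be factorial and singular \cite{BMB}.

\subsection{Arbitrary Jordan forms}
For general $u$ we obtain the following.

\begin{thm}\label{even}
Let $u$ be arbitrary. A component of $\F_u$ whose odd Betti numbers vanish is smooth if and only if its Poincar\'e polynomial is palindromic.
\end{thm}

This covers all components with a cell decomposition. We do not prove Conjecture \ref{conj} in full. What remains is the case of components with nonzero odd cohomology, when $\lambda_1\geq4$ and $\lambda_1-\lambda_r\geq2$.

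\subsection{Outline of the proofs}\label{outline}
Consider the cap product with the fundamental class,
\[\kappa:H^2(\K)\longrightarrow H_{2d-2}(\K).\]
In Section \ref{torus} we view $\K$ as a Lagrangian subvariety of a symplectic manifold with a torus action. To each alcove of an affine hyperplane arrangement we attach a fixed point of $\K$.

Section \ref{wall} is the main step. We show there, for arbitrary $u$, that $\K$ is smooth at all these points if $\kappa$ is surjective. We cross one wall at a time. Transporting tangent spaces between fixed points is an idea of Peterson, developed for Schubert varieties by Carrell and Kuttler \cite{CK}. Here a first singularity appears as a pole of a generating function of $\K$, and we show that such a pole would force an extra Weil divisor.

In Section \ref{betti}, under the hypotheses of Theorem \ref{main}, we prove that $\kappa$ is injective and that a singular component is singular at one of these fixed points. Section \ref{further} proves Theorem \ref{even} by a separate argument.

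\subsection{Notation}
Homology and cohomology have rational coefficients. We write $H^{BM}_*$ for Borel--Moore homology and $W_\bullet$ for the weight filtration \cite{De}. The fixed locus of a group $G$ in a variety $Z$ is $Z^G$. Throughout, $\K$ is a component of $\F_u$, and we discard the trivial case $d=0$. The indices $a,b,c\in\{1,\dots,r\}$ are called \emph{blocks}.

\section{Torus actions on $\F_u$}\label{torus}

This section sets up the tools. Here and in Section \ref{wall}, $u$ is arbitrary.

\subsection{The Slodowy variety}\label{slodowy}
Fix a Jordan basis $e_{a,i}$ $(1\leq i\leq\lambda_a)$ with $ue_{a,i}=e_{a,i-1}$ and $e_{a,0}=0$. Let $S=(\C^*)^r$, and let $T=S\times\C^*$ act on $V$ by $(s,t)e_{a,i}=s_at^ie_{a,i}$. Denote the characters $s_a$ and $t$ by $\eps_a$ and $\delta$. We say that a function $\phi$ has weight $\beta$ if $\phi(gz)=\beta(g)\phi(z)$ for $g\in T$.

Complete $u$ to an $\mathfrak{sl}_2$-triple adapted to the basis, with opposite nilpotent $u^-$. Put
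\[X=\{(V_\bullet,v)\in T^*\F\ :\ [v-u,u^-]=0\},\]
where $T^*\F$ is the set of pairs with $vV_i\subset V_{i-1}$ for all $i$. Then $X$ is smooth of dimension $2d$, and the canonical form restricts to an exact symplectic form $\omega$ on $X$ (see \cite[\S2.1]{Gi}). We identify $\F_u$ with the subset $v=u$. The torus $T$ acts on $X$ by $g(V_\bullet,v)=(gV_\bullet,\delta(g)gvg^{-1})$. It preserves $\K$, and $\omega$ has weight $\delta$.

Holomorphic $1$-forms on a smooth projective variety are closed. Applying this to resolutions of subvarieties of $\F_u$, we see that $\omega$ pulls back to zero under any holomorphic map from a manifold to $\F_u$. In particular, $\K$ is Lagrangian.

For $a\neq b$, let $S_{ab}=\{s\in S:s_a=s_b\}$. A flag fixed by a subtorus of $S$ is a shuffle of flags in the weight spaces of that subtorus. It follows that $X^S$ is finite. It also follows that the fixed loci of $S_{ab}$ in $\F_u$ and in $X$ are disjoint unions of copies of the corresponding varieties for the Jordan form $(\lambda_a,\lambda_b)$.

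We use Fung's description of the components of such a two-row Springer fiber \cite[\S5]{Fu}. They are smooth, and each is cut out in the Springer fiber by conditions of the forms $V_j=u^{-m}(V_i)$ and $V_j=u^{-m}(\mathrm{Im}\,u^l)$.

\subsection{Arrows and degrees}\label{arrows}
We call the character $\eps_{c'}-\eps_c+k\delta$ $(k\in\Z)$ an \emph{arrow} from $c$ to $c'$. All weights of $\mathrm{End}(V)$ are arrows. So are the weights of $T_w\F$ and $T_wX$ at a fixed point $w$. Those of $T_wX$ have distinct ends, because $X^S$ is finite.

A point $x\in\Q^r$ assigns a \emph{degree} to each character, by $\deg\eps_c=x_c$ and $\deg\delta=1$. A closed chain of arrows has integral degree. Hence:
\begin{equation}\label{cycle}
\mbox{a closed chain of arrows of positive degrees has total degree at least $1$.}
\end{equation}
The hyperplanes $x_a-x_b=k$, for $a\neq b$ and $k\in\Z$, are the \emph{walls}. We call $x$ \emph{generic} if it lies on no wall.

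\subsection{Sources}\label{sources}
A positive multiple of $(x,1)$ is a one-parameter subgroup of $T$. Consider its Bia{\l}ynicki-Birula decomposition of $\F$, defined by limits at $t=0$ \cite{BB}. Let $\F_x$ be the fixed component whose attracting set $\F_x^+$ contains the generic point of $\K$. Put
\[\K_x=\K\cap\F_x^+,\qquad Y_x=\K\cap\F_x.\]
Then $\K_x$ is open in $\K$, and the limit map $\pi:\K_x\to Y_x$ is an affine morphism and a deformation retraction. The projective variety $Y_x$ is therefore irreducible. We call it the \emph{source} of $\K$ for $x$.

Suppose that $\K$ is smooth at $y\in Y_x$. Take homogeneous functions of positive degrees whose differentials form a basis of $(T_y\K/T_yY_x)^*$. By the graded Nakayama lemma, they identify $\K_x$, over a neighborhood of $y$, with a trivial bundle of affine spaces. We call them \emph{fiber coordinates}.

For generic $x$, the source is a single point $w_x$, which depends only on the alcove of $x$.

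\begin{lem}\label{start}
There is a generic $x$ such that $\K$ is smooth at $w_x$. Moreover, $\K$ has an open subset isomorphic to $\C^d$.
\end{lem}

\begin{proof}
Let $\gamma\in\Z^r$ have distinct entries, and view it as a one-parameter subgroup of $S$. Let $w\in\K$ be the fixed point whose attracting set in $\K$ is open. The weights of $\gamma$ on $T_wX$ are nonzero and come in opposite pairs, so the attracting cell of $w$ in $X$ is $\C^d$. Its intersection with $\K$ is closed in it and has dimension $d$, hence is the whole cell. Thus $\K$ is smooth at $w$. Finally, $w=w_x$ for generic $x$ far enough in the direction $\gamma$.
\end{proof}

If a $d$-dimensional variety $Z$ contains $\C^d$ as a dense open subset, the long exact sequence in Borel--Moore homology shows that
\begin{equation}\label{boundary}
\mbox{the prime divisors contained in $Z\setminus\C^d$ form a basis of $H^{BM}_{2d-2}(Z)$.}
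\end{equation}

\section{Crossing a wall}\label{wall}

The goal of this section is the following result.

\begin{thm}\label{local}
If $\kappa:H^2(\K)\to H_{2d-2}(\K)$ is surjective, then $\K$ is smooth at $w_x$ for every generic $x$.
\end{thm}

Assume that $\kappa$ is surjective. Fix a point $x$ lying on exactly one wall, and let $\alpha=\eps_a-\eps_b+k\delta$, with $a\neq b$, have degree zero for $x$. Let $x^+$ and $x^-$ be generic points very close to $x$ for which $\alpha$ has positive and negative degree respectively. Both $w_{x^+}$ and $w_{x^-}$ lie in $Y:=Y_x$.

Any two alcoves are joined by a sequence of such crossings. By Lemma \ref{start}, we may therefore assume that $\K$ is smooth at $w:=w_{x^+}$, and it suffices to prove that $\K$ is smooth along $Y$. Degrees are taken with respect to $x$. We put $T'=\ker\alpha$; this torus fixes $\F_x$ pointwise.

\subsection{The source on the wall}\label{wall-source}

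\begin{lem}\label{cube}
There is an isomorphism $Y\cong(\PP^1)^\ell$ whose coordinates $y_1,\dots,y_\ell$ have weight $\alpha$ and vanish at $w$.
\end{lem}

\begin{proof}
The homogeneous parts of $V$ are lines, or planes $\langle e_{b,j},e_{a,j+k}\rangle$. So $\F_x$ is a product of projective lines, one for each plane. Parametrize them by $\langle e_{b,j}+t_je_{a,j+k}\rangle$. Each $t_j$ has weight $\alpha$.

Since $\K$ is smooth and Lagrangian at $w$, the same is true of $\K^{S_{ab}}$ in $X^{S_{ab}}$. Hence $\K^{S_{ab}}$ agrees near $w$ with a component $C$ of a two-row Springer fiber. As $Y$ is irreducible and fixed by $S_{ab}\subset T'$, we get $Y=C\cap\F_x$.

On $\F_x$, the $u$-stability of a flag and Fung's conditions are Boolean combinations of the conditions $t_j=t_{j'}$, $t_j=0$, $t_j=\infty$. Being closed and irreducible, $Y$ is defined by equations of these forms. The remaining free coordinates are the $y_i$, and $x^+$ contracts them to zero.
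\end{proof}

The open set $\pi^{-1}(\C^\ell)$ is $\K_{x^+}$. It is isomorphic to $\C^d$, because $\K$ is smooth at $w$. Its complement in $\K_x$ is the union of the hypersurfaces
\[D_i=\pi^{-1}(\{y_i=\infty\}),\qquad i=1,\dots,\ell.\]
The surjectivity of $\kappa$ is used only in the next lemma.

\begin{lem}\label{irreducible}
Each $D_i$ is irreducible. In particular, $D_i\cap D_j$ has codimension at least two in $\K_x$ for $i\neq j$.
\end{lem}

\begin{proof}
By \eqref{boundary}, the restriction $H_{2d-2}(\K)\to H^{BM}_{2d-2}(\K_x)$ is surjective. Its composition with $\kappa$ factors through $H^2(\K_x)=H^2(Y)=\Q^\ell$. So $\bigcup D_i$ has at most $\ell$ components. On the other hand, each $D_i$ has a component mapping onto $\{y_i=\infty\}$, and these $\ell$ components are distinct.
\end{proof}

\subsection{Limits of tangent spaces}\label{limits}

\begin{lem}\label{gauss}
The spaces $T_y\K$, for $y\in\C^\ell$, extend to a $T$-stable Lagrangian subbundle $\Lambda$ of $TX|_Y$.
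\end{lem}

\begin{proof}
By equivariance and Zariski's main theorem, it is enough to show that $T_y\K$ has only one limit as $y\in\C^\ell$ tends to a given point $w'\in Y^T$. Let $L$ be the limit along some sequence. It is Lagrangian and decomposes as $\bigoplus L_\chi$ under $T'$. The spaces $L_\chi$ and $L_{\delta-\chi}$ determine each other as annihilators. The part of $L$ of degree $\leq0$ is $T_{w'}Y$, and this determines the part of degree $\geq1$. So let $\chi$ be the restriction to $T'$ of an arrow with $0<\deg\chi<1$.

\smallskip
(1) We first lift the problem to a trivial bundle. Let $\fu\subset\mathrm{End}(V)$ be the part of positive degree. The map
\[\rho:\fu\times\F_x\to\F_x^+,\qquad(\xi,F)\mapsto(1+\xi)F\]
is smooth, surjective and $T$-equivariant, with irreducible fibers. Put $\widetilde\K=\rho^{-1}(\K_x)\subset\fu\times Y$. Over $\C^\ell$ this variety is smooth and is contracted to $(0,w)$ by $x^+$. So we can choose a set $\sigma$ of matrix entries of $\xi$ such that $(y,\sigma)$ are global coordinates on it. Every other entry is then a polynomial in $y$ and $\sigma$.

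For $y\in\C^\ell$, let $E(y)=\{\xi\in\fu_\chi:(\xi,y)\in\widetilde\K\}$. No multiple $m\chi$ with $m\geq2$ is a weight of $\fu$. Hence $E(y)$ is a linear space, equal to the $\chi$-part of the tangent space of $\widetilde\K$ at $(0,y)$. After passing to a subsequence, $E(y)$ has a limit $E_\infty$. Since $d\rho$ has constant rank on $\fu_\chi$ and its kernel lies in $E(y)$, we have $L_\chi=d\rho(E_\infty)$.

If $\chi$ has no end in $\{a,b\}$, then $T$ acts on $\fu_\chi$ by a scalar. Then $E(y)=E(0)$ for all $y$, and $L_\chi$ does not depend on the sequence.

\smallskip
(2) Otherwise $\chi$ has exactly one end in $\{a,b\}$, and exactly two arrows $\beta$ and $\beta+\alpha$ restrict to $\chi$. Consider a monomial in $\sigma$ of $T'$-weight $\chi$. Once $a$ and $b$ are identified, its arrows form a path together with closed chains. By \eqref{cycle}, there are no closed chains and the path has no repeated vertex. So the monomial has $T$-weight $\beta$ or $\beta+\alpha$.

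It follows that, on $\widetilde\K$, a matrix entry of weight $\beta$ is a polynomial in $\sigma$ alone, while an entry $\phi$ of weight $\beta+\alpha$ has the form
\[\phi=g_0(\sigma)+\sum_{i=1}^\ell y_ig_i(\sigma).\]
The function $y_ig_i(\sigma)$ is regular where $y_i$ is finite. By this identity it is also regular where all the other $y_j$ are finite. By Lemma \ref{irreducible} it is thus regular outside codimension two, hence regular on the normalization of $\widetilde\K$, hence locally bounded. As $g_i$ is linear on $\fu_\chi$, there is a constant $A$ such that
\begin{equation}\label{bound}
|y_i|\,|g_i(\xi)|\leq A\|\xi\|\qquad\mbox{for $y\in\C^\ell$ near $w'$ and $\xi\in E(y)$.}
\end{equation}

(3) Let $E_0\subset E(0)\cap\fu_\beta$ be the common kernel of the $g_i$, for all such entries $\phi$ and all $i$ with $y_i(w')=\infty$. The $\beta$-component of a vector of $E(y)$ lies in $E(0)$, and for $i\geq1$ the form $g_i$ depends only on this component. So \eqref{bound} shows that the projection of $E_\infty$ to $\fu_\beta$ lies in $E_0$. Conversely $E_0\subset E_\infty$, because the remaining $y_i$ tend to zero. Therefore
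\[E_\infty=E_0\oplus(E_\infty\cap\fu_{\beta+\alpha}).\]

Thus $L_\chi$ is the sum of two $T$-weight spaces $L_\beta$ and $L_{\beta+\alpha}$, and $L_\beta=d\rho(E_0)$ does not depend on the sequence. Apply the same argument to $\delta-\chi$, whose two arrows are $\delta-\beta-\alpha$ and $\delta-\beta$. It shows that $L_{\delta-\beta-\alpha}$ does not depend on the sequence. Neither does its annihilator $L_{\beta+\alpha}$.
\end{proof}

\subsection{A local normal form}\label{normal-form}
We now study $\K$ along $D_1$. Let $w'=(\infty,0,\dots,0)\in Y$. By the equivariant Darboux theorem, there are holomorphic coordinates $z_i,\eta_i$ $(1\leq i\leq\ell)$ and $q_e,p_e$ $(1\leq e\leq d-\ell)$ on $X$, centered at $w'$, which are $T$-eigenfunctions and satisfy
\[\omega=\sum d\eta_i\wedge dz_i+\sum dp_e\wedge dq_e,\qquad\Lambda_{w'}=\{d\eta=dp=0\}.\]
We choose them so that the $q_e$ have positive degrees, and so that $z_1,z_2,\dots,z_\ell$ agree to first order on $Y$ with $1/y_1,y_2,\dots,y_\ell$. A power series on $Y$ of weight $-\alpha$ is divisible by $1/y_1$. Hence $D_1$ is given near $w'$ by $z_1=0$.

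By homogeneity, the restrictions of these coordinates to $\K$ extend to $\pi^{-1}(\Omega)$, for a small neighborhood $\Omega$ of $w'$ in $Y$. They embed $\pi^{-1}(\Omega)$ as a closed analytic subset of a trivial vector bundle over $\Omega$.

\begin{lem}\label{potential}
After a change of the coordinates $p$ and $\eta$, the set $\pi^{-1}(\Omega)$ is the closure of the graph
\begin{equation}\label{graph}
p_e=\frac{1}{z_1}\frac{\partial\Phi}{\partial q_e},\qquad\eta_1=-\frac{\Phi}{z_1^2},\qquad\eta_2=\dots=\eta_\ell=0\qquad(z_1\neq0)
\end{equation}
for a polynomial $\Phi(q)$ with the following properties.
\begin{itemize}
\item[\rm(i)] The arrows of each monomial of $\Phi$ form a path from $a$ to $b$, of total degree $1$, with at least three arrows.
\item[\rm(ii)] The critical locus of $\Phi$ is irreducible.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{gauss}, the $q_e$ are fiber coordinates over $\Omega\setminus\{z_1=0\}$. So the restriction of $G=\sum_e\deg(q_e)\,q_ep_e$ to $\K$ is a polynomial in $q$, whose coefficients are holomorphic on $\Omega\setminus\{z_1=0\}$. The contraction of $\omega$ with the vector field of $(x,1)$ is $\sum\eta_idz_i+\sum p_edq_e-dG$. This form vanishes on the $T$-stable Lagrangian $\K$. Hence $p_e=\partial G/\partial q_e$ and $\eta_i=\partial G/\partial z_i$ on $\K$.

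The function $G$ has weight $\delta$. By \eqref{cycle}, once $a$ and $b$ are identified, the arrows of a $q$-monomial of $G$ form a single closed chain without repeated vertex. So this monomial has weight $\delta$ or $\delta\pm\alpha$, and its coefficient has weight $0$ or $\mp\alpha$. A Laurent monomial $z_1^{-m_1}z_2^{m_2}\cdots z_\ell^{m_\ell}$ has weight $(m_1+\dots+m_\ell)\alpha$. So the only one with a pole that can occur is $z_1^{-1}$. Thus
\[G=\Phi(q)/z_1+G_0,\]
where $G_0$ is holomorphic and $\Phi$ has weight $\delta-\alpha$. Replacing $p_e$ by $p_e-\partial G_0/\partial q_e$ and $\eta_i$ by $\eta_i-\partial G_0/\partial z_i$ preserves $\omega$ and the weights, and gives \eqref{graph}.

The monomials of $\Phi$ are paths from $a$ to $b$ of degree $1$. There is no linear term, because $p_e$ is holomorphic on $Y=\{q=0\}$ near $w'$. There is no quadratic term, because the Hessian of $\Phi/z_1$ in $q$ at $q=0$ expresses $dp$ in terms of $dq$ on the bundle $\Lambda$, and so is holomorphic at $w'$. This proves (i).

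Let $D$ be the open subset of $D_1$ where $y_2,\dots,y_\ell$ are finite. It is contracted to $w'$ by $x^+$, so the eigenfunctions $q_e$ extend to regular functions on $D$. The equations $\partial\Phi/\partial q_e=z_1p_e$ show that $q(D)$ lies in the critical locus. Conversely, if $q$ is a critical point, then $\Phi(q)=0$ by homogeneity. So \eqref{graph} gives $p=\eta=0$, and letting $z_1\to0$ we get a point of $D$ over $q$. The critical locus is therefore $q(D)$, which is irreducible by Lemma \ref{irreducible}.
\end{proof}

\subsection{A product relation}
Let $\{1,\dots,r\}=I\sqcup J$, with $a\in I$ and $b\in J$. Let $V=V^I\oplus V^J$ be the corresponding decomposition. Let $\K^{I,J}$ be the set of flags in $\pi^{-1}(w')$ which are fixed by the subgroup $\C^*\subset S$ rescaling $V^I$. We write $e\subset J$ if the arrow of $q_e$ has both ends in $J$.

\begin{lem}\label{product}
The form $\sum_{e\subset J}dp_e\wedge dq_e$ pulls back to zero under any holomorphic map from a manifold to $\K^{I,J}$.
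\end{lem}

\begin{proof}
By homogeneity we may work near $w'$. The flags fixed by $\C^*$ near $w'$ form the product of the flag varieties of $V^I$ and $V^J$. Let $\pr$ be the map which replaces the flag in $V^I$ by that of $w'$. It sends $\K^{I,J}$ into $\F_u$, so $\pr^*\omega=0$. Its image is fixed by the rescaling of each block of $I$, so every coordinate whose arrow has an end in $I$ vanishes on this image. Hence
\[\sum_{e\subset J}d(p_e\circ\pr)\wedge d(q_e\circ\pr)=0.\]

Let $\phi$ be one of the coordinates $p_e,q_e$ with $e\subset J$, and suppose that $\deg\phi<1$. Expand its restriction in eigencoordinates of the two flag varieties. The eigencoordinates of degree $\leq0$ vanish on $\pi^{-1}(w')$. In any monomial in the others, the factors coming from $V^I$ form closed chains, so by \eqref{cycle} there are no such factors. Thus $\phi\circ\pr=\phi$ on $\K^{I,J}$.

This applies to every $p_e$ with $e\subset J$, since $\deg p_e=1-\deg q_e$. It applies to $q_e$ whenever $q_e$ occurs in $\Phi$. If $q_e$ does not occur in $\Phi$, then $p_e=0$ on $\K$. The lemma follows.
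\end{proof}

\subsection{Vanishing of the polar part}

\begin{lem}\label{vanishing}
One has $\Phi=0$.
\end{lem}

\begin{proof}
Suppose that $\Phi\neq0$. Set to zero the variables which do not occur in $\Phi$; the critical locus remains irreducible. Order the blocks with $a$ first, $b$ last, and the other blocks $c$ by the fractional part of $x_c-x_a$. These fractional parts are distinct and nonzero. By Lemma \ref{potential}(i), all the remaining arrows go forward in this order.

\smallskip
(1) We choose a partition $I\sqcup J$. For $a<c<b$, let $v_c$ be the vector of variables with arrow $c\to b$. Write
\[\Phi=\sum_{a<c<b}\langle h_c,v_c\rangle.\]
The entries of $h_c$ are combinations of paths from $a$ to $c$. In the space of variables with target less than $c$, let $Z_c$ be the common zero set of the $h_{c'}$ with $c'<c$.

Let $c$ be the last block such that $h_c$ does not vanish identically on the product of $Z_c$ with the space of variables with target $c$. It exists, since the first nonzero $h_c$ has this property. Put $I=\{c':c'<c\}$ and $J=\{c':c'\geq c\}$.

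Split the variables as $q=(q_I,q_\times,q_J)$, according to whether the arrow lies in $I$, goes from $I$ to $J$, or lies in $J$. Each path crosses from $I$ to $J$ exactly once, so
\[\Phi=\langle g(q_I,q_J),q_\times\rangle\]
for a vector of polynomials $g$. Let $M=\{g=0\}$. The critical locus of $\Phi$ projects into $M$, and contains $(q_I,0,q_J)$ for each $(q_I,q_J)\in M$. So $M$ is irreducible. The entries of the $h_{c'}$ with $c'<c$ are among those of $g$, so $M$ projects into $Z_c$.

\smallskip
(2) We describe the fiber $M(q_I)$ over a point $q_I\in Z_c$. For fixed $q_I$ we have $h_c=Hq_\times$, for a linear map $H$. Let $c<c'<b$. Then $h_{c'}$ is linear in $q_\times$. By the maximality of $c$ and induction on $c'$, it vanishes whenever $Hq_\times=0$. Hence $h_{c'}=B_{c'}Hq_\times$, where $B_{c'}$ is a matrix of polynomials in those variables of $q_J$ whose target is not $b$. Therefore the equations $g(q_I,\cdot)=0$ define the scheme
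\begin{equation}\label{fiber}
M(q_I)=\Big\{q_J\ :\ v_c+\sum_{c<c'<b}{}^t\!B_{c'}v_{c'}\in(\mathrm{Im}\,H)^\perp\Big\}.
\end{equation}
This scheme is isomorphic to an affine space. In particular, $M$ projects onto $Z_c$, and $Z_c$ is irreducible.

\smallskip
(3) Let $(q_I,q_J)$ be a smooth point of $M$, and let $\tau$ be any vector of the same size as $q_\times$. In \eqref{graph}, put $z_2=\dots=z_\ell=0$ and $q_\times=z_1\tau$, and let $z_1\to0$. We obtain a point of $\K$ with $z=\eta=0$, $q_\times=p_\times=0$, and
\[p_e=\langle\partial g/\partial q_e,\tau\rangle\qquad\mbox{for the variables $q_e$ of $q_I$ and $q_J$.}\]
This point lies in $\K^{I,J}$. Write $d_Jg=\sum_{e\subset J}(\partial g/\partial q_e)\,dq_e$. By Lemma \ref{product}, the $2$-form $d\langle d_Jg,\tau\rangle$ vanishes on the manifold of all such $(q_I,q_J,\tau)$. Taking the coefficients of $d\tau$, we find that $d_Jg$ vanishes on the smooth locus of $M$.

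In other words, the differential of the projection $(q_I,q_J)\mapsto q_J$ sends the tangent space of $M$ into that of the smooth scheme $M(q_I)$. Let $M'$ be the closure of the image of this projection. It is irreducible. For generic $q_I\in Z_c$, it contains $M(q_I)$ and has dimension at most $\dim M(q_I)$. So $M'=M(q_I)$.

Now $M'$ contains the linear space on which only $v_c$ is nonzero. Indeed, every monomial of $\Phi$ has at least two factors outside $v_c$, so this space consists of critical points. By \eqref{fiber}, $H=0$ for generic $q_I\in Z_c$. This contradicts the choice of $c$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
By Lemmas \ref{potential} and \ref{vanishing}, $\K$ is smooth at $(\infty,0,\dots,0)$. The same holds with the index $1$ replaced by any $i$. The singular locus is closed and $T$-stable, so $\K$ is smooth at every point of $Y$ with at most one infinite coordinate. These points form an open set $Y^\circ$ whose complement has codimension at least two, and $T_y\K=\Lambda_y$ for $y\in Y^\circ$.

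Let $y\in Y$. Choose homogeneous regular functions $q$ of positive degrees, near $\pi^{-1}(y)$, whose differentials form a basis of $(\Lambda_y/T_yY)^*$. Near $y$ they are fiber coordinates over $Y^\circ$. So every homogeneous regular function is a polynomial in $q$ whose coefficients are regular on $Y^\circ$ near $y$. Since $Y$ is smooth, these coefficients are regular at $y$. Hence $\K_x$ is a trivial bundle of affine spaces over a neighborhood of $y$. Thus $\K$ is smooth along $Y$, as required. \qed

\section{The three-column and almost rectangular cases}\label{betti}

In this section we assume that $u^3=0$ or that $u$ is almost rectangular, and we prove Theorem \ref{main}.

\subsection{Flags fixed by a unipotent group}\label{unipotent}
Grade $V=\bigoplus V(h)$ by $e_{a,i}\in V(2i-\lambda_a-1)$. Up to a factor $2$, this is the grading given by the point $x^0$ with $x^0_a=-(\lambda_a+1)/2$. We have $Z(u)=N\rtimes R$. Here $N=1+\fn$, where $\fn$ consists of the endomorphisms which commute with $u$ and lower $h$. The group $R$ preserves $h$, and is a product of general linear groups, one for each block size. Let $U\subset Z(u)$ be generated by $N$ and the upper unitriangular subgroup of $R$. It is unipotent, is normalized by $T$, and preserves $\K$.

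Let $\F_0$ be the set of flags refining the filtration $V(\leq h)$. It is the product of the flag varieties of the spaces $V(h)$, and it is the source of $\F$ for $x^0$. Under our hypotheses, each $V(h)$ involves blocks of a single size, with one exception: for $u^3=0$, the space $V(0)$ may involve the sizes $1$ and $3$.

\begin{lem}\label{fixed}
{\rm(a)} $\F^N=\F_0$.

{\rm(b)} Every point of $\K$ fixed by $T$ and $U$ is of the form $w_x$, with $x$ generic.
\end{lem}

\begin{proof}
(a) Suppose that $e_{b,j}$ has a smaller value of $h$ than $e_{a,i}$. Put $s=j-i$ and $t=(\lambda_b-j)-(\lambda_a-i)$. Then $s<t$ and $|s+t|=|\lambda_b-\lambda_a|\leq2$, so $s\leq0\leq t$. Therefore the map which sends $e_{a,i'}$ to $e_{b,i'+s}$ (to zero if $i'+s\leq0$) and kills the other blocks belongs to $\fn$.

By triangularity, $\fn v=V(<h)$ for any vector $v$ whose top component lies in $V(h)$. So every $N$-stable subspace lies between $V(<h)$ and $V(\leq h)$ for some $h$. This gives $\F^N\subset\F_0$, and the converse is clear.

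(b) By (a), such a flag lists the basis vectors by increasing $h$. Inside each $V(h)$, the blocks of a given size appear in the order of their indices. At most one $V(h)$ involves two sizes, so a single total order on the blocks induces all these orders. Perturb $x^0$ by small generic numbers increasing along this total order. For the resulting point $x$, the flag lists the basis by increasing degree. Its attracting cell is then open in $\F$, so it equals $w_x$.
\end{proof}

\subsection{The second cohomology group}

\begin{lem}\label{weights}
If a unipotent group $G$ acts on a projective variety $Z$, then restriction gives isomorphisms $W_1H^i(Z)\cong W_1H^i(Z^G)$.
\end{lem}

\begin{proof}
Using a normal series, we reduce to the case where $G$ is the additive group. Then $Z\setminus Z^G$ is a finite disjoint union of locally closed subsets of the form $\C\times Z'$. So its cohomology with compact supports has weights at least $2$. The long exact sequence of the pair gives the result.
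\end{proof}

\begin{lem}\label{pure}
One has $W_1H^2(\K)=0$.
\end{lem}

\begin{proof}
If $u$ is almost rectangular, then $\K^U$ is a point by Lemma \ref{fixed}(a), and Lemma \ref{weights} applies.

Let $u^3=0$, with $m_1$ blocks of size $1$ and $m_3$ blocks of size $3$. The set $\K^N=\K\cap\F_0$ is nonempty, so it is the source $Y_{x^0}$ and is irreducible. Let $Z$ be its image in the flag variety of $V(0)$. This image is irreducible, closed, and stable under $GL_{m_1}\times GL_{m_3}$. Hence it is an orbit closure of this symmetric subgroup. Such orbit closures have rational singularities, by Brion's theorem on multiplicity-free orbit closures (\cite[Theorem 6]{Br4}; see also \cite[\S2]{WWY}).

Let $f:\widetilde Z\to Z$ be a resolution. The exponential sequence gives $R^1f_*\Q=0$. So $H^2(Z)$ embeds in $H^2(\widetilde Z)$, and $W_1H^2(Z)=0$.

For $h\neq0$, the group $U$ fixes only one flag of $V(h)$. Together with Borel's fixed point theorem, this shows that $\K^U\to Z^U$ is bijective. Applying Lemma \ref{weights} to $\K$ and to $Z$, we get $W_1H^2(\K)\cong W_1H^2(Z)=0$.
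\end{proof}

\begin{prop}\label{injective}
The map $\kappa$ is injective.
\end{prop}

\begin{proof}
This is clear for $d=1$, so let $d\geq2$. Let $f:\K'\to\K$ be a projective resolution. The kernel of $f^*$ on $H^2(\K)$ is $W_1H^2(\K)$ \cite[8.2.5]{De}, which is zero. By Lemma \ref{start}, $\K'$ is rational, so $H^2(\K')$ is spanned by divisor classes. Thus $H^2(\K)$ has Hodge type $(1,1)$, and a class in it is zero once it has degree zero on every curve.

Suppose that $\kappa(\xi)=0$, and let $C\subset\K$ be an irreducible curve. Let $\theta$ be an ample class. By Bertini's theorem, $C$ lies in an irreducible surface $\Sigma\subset\K$ whose class is a positive multiple of $\theta^{d-2}\cap[\K]$. On a resolution of $\Sigma$ we have $\xi\cdot\theta=\xi^2=0$ and $\theta^2>0$. By the Hodge index theorem, $\xi$ is numerically trivial there. So $\xi$ has degree zero on $C$, and $\xi=0$.
\end{proof}

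\subsection{Proof of Theorem \ref{main}}
The inequality follows from Proposition \ref{injective}. Poincar\'e duality gives (a)$\Rightarrow$(b), and the implications (b)$\Rightarrow$(c) and (a)$\Rightarrow$(d) are clear.

Each of (c) and (d) implies that $\kappa$ is surjective. For (c) this follows from Proposition \ref{injective}. For (d) it holds because $H_{2d-2}(\K)$ is spanned by Weil divisors, by \eqref{boundary}.

Suppose then that $\kappa$ is surjective and that $\K$ is singular. The connected solvable group $TU$ fixes a point of the singular locus. By Lemma \ref{fixed}(b), this point is $w_x$ for some generic $x$. This contradicts Theorem \ref{local}. \qed

\section{Components without odd cohomology}\label{further}

In this last section $u$ is again arbitrary, and we prove Theorem \ref{even}. We assume that $\K$ has no odd cohomology and has a palindromic Poincar\'e polynomial, and we show that $\K$ is smooth. The first step uses intersection cohomology as in Bj\"orner--Ekedahl \cite{BE}. The other steps follow Brion's method of equivariant multiplicities \cite{Br2,Br3}.

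\subsection{Poincar\'e duality}
Since the odd cohomology vanishes, $H_S^*(\K)$ is a free module over $H_S^*(\mathrm{pt})$. It surjects onto $H^*(\K)$ and embeds in $H_S^*(\K^S)$. As $\K^S$ is finite, $H^{2i}(\K)$ is pure of type $(i,i)$. So $H^*(\K)$ is a Hodge substructure of the intersection cohomology $IH^*(\K)$ (\cite{We}, \cite[Theorem 3.2.1]{dCM2}).

The hard Lefschetz theorem and the Hodge--Riemann relations hold in $IH^*(\K)$ \cite[\S2.2]{dCM1}. For an ample class $\theta$, the map $\theta^{d-k}:H^k(\K)\to H^{2d-k}(\K)$ is thus injective, and it is bijective by palindromicity. So $H^*(\K)$ inherits the primitive decomposition, and the intersection forms are definite on its primitive parts. Hence $H^*(\K)$ satisfies Poincar\'e duality.

By the theorem of Bredon and Chang--Skjelbred \cite{CS1}, so does the cohomology of every connected component $C$ of $\K^{S_{ab}}$. In particular, $H^*(C)$ has a one-dimensional socle. Each irreducible component of $C$ provides an element of the socle, namely the compactly supported orientation class of a small ball around a general point. These elements are linearly independent. Hence $C$ is irreducible.

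\subsection{Equivariant multiplicities}
For $w\in\K^S$, let $e_w$ be the equivariant multiplicity of $\K$ at $w$ \cite[\S4]{Br1}. It is a homogeneous rational function of degree $-d$, whose denominator is a product of roots $\eps_a-\eps_b$. The equivariant intersection pairing is $\sum_we_w\,\xi|_w\,\xi'|_w$. It is nondegenerate by Poincar\'e duality, so $e_w\neq0$.

Let $a<b$ and $\alpha=\eps_a-\eps_b$. Let $C_{ab}(w)$ be the component of $\K^{S_{ab}}$ through $w$. By localization, $[\K]=\sum\gamma_Z[Z]$, where the $Z$ are $S$-stable subvarieties of $\K^{S_{ab}}$ and the $\gamma_Z$ are rational functions without pole along $\alpha$. The multiplicity of $Z$ at $w$ is a constant times $\alpha^{-\dim Z}$. So the pole of $e_w$ along $\alpha$ has order at most $\dim C_{ab}(w)\leq\lambda_b$.

Since $\sum_{a<b}\lambda_b=d$, all these inequalities are equalities. Hence $C_{ab}(w)$ is a component of a two-row Springer fiber, so it is smooth, and
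\[e_w=\frac{m_w}{\prod_{a<b}(\eps_a-\eps_b)^{\lambda_b}}\qquad\mbox{with }m_w\in\Q.\]

For $C=C_{ab}(w)$, the functions $\alpha^{\lambda_b}e_w$ and $\gamma_C$ agree up to sign on $\{\alpha=0\}$. So $|m_w|$ is constant on the fixed points of $C$. By the Chang--Skjelbred lemma \cite{CS2}, a class on $\K^S$ which extends to every $\K^{S_{ab}}$ comes from $H_S^*(\K)$. In degree zero, this shows that $|m_w|$ does not depend on $w$. At the smooth fixed point of Lemma \ref{start} it equals $1$.

\subsection{Proof of Theorem \ref{even}}
Let $w\in\K^S$. Identify the standard affine chart of $\F$ at $w$ with $T_w\F$, and project it equivariantly onto the $d$-dimensional subspace $E=\bigoplus_{a<b}T_wC_{ab}(w)$. Let $\psi$ be the restriction of this projection to $\K$.

The point $w$ is isolated in $\psi^{-1}(0)$. Otherwise this $S$-stable set would contain an $S$-stable curve through $w$ \cite{Ca}. Such a curve lies in some $C_{ab}(w)$, on which $\psi$ is an immersion at $w$.

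So $\psi$ is finite on the germ $(\K,w)$, of some degree $m$, and $e_w$ is $m$ divided by the product of the weights of $E$. Thus $m=|m_w|=1$. A finite map of degree one from a reduced equidimensional germ onto a smooth germ is an isomorphism. Hence $\K$ is smooth at all its $S$-fixed points, and so it is smooth. \qed

\section*{Index of notation}

\noindent
\ref{intro}\quad $V$, $u$, $\lambda_a$, $r$, $\F$, $\F_u$, $d$\\
\ref{outline}\quad $\kappa$\\
\ref{slodowy}\quad $e_{a,i}$, $S$, $T$, $\eps_a$, $\delta$, $X$, $\omega$, $S_{ab}$\\
\ref{arrows}\quad arrow, degree, wall\\
\ref{sources}\quad $\F_x$, $\K_x$, $Y_x$, $\pi$, $w_x$\\
\ref{wall-source}\quad $y_i$, $D_i$\\
\ref{limits}\quad $\Lambda$\\
\ref{normal-form}\quad $z_i$, $\eta_i$, $q_e$, $p_e$, $\Phi$\\
\ref{unipotent}\quad $V(h)$, $N$, $U$, $\F_0$

\end{document}
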